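\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{step1}{Step 1}
\newtheorem*{step2}{Step 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Isometric copies of bounded sets]{Isometric copies of bounded sets and linear embeddings of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

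\subjclass[2020]{Primary: 46B04; Secondary: 46B03, 46B20, 46B80, 46B85.}
\keywords{Isometric embeddings, Godefroy--Kalton theorem, Lipschitz-free spaces, polyhedral spaces}

\begin{abstract}
We show that the Godefroy--Kalton linearization theorem has no local version: a Banach space can contain an isometric copy of every bounded subset of $\ell_2$ and have no Euclidean subspace of dimension two. This answers a question of Dutrieux--Lancien. More generally, we determine which separable spaces must embed linearly and isometrically wherever the unit ball of a given separable space embeds isometrically. A finite-dimensional space is forced in this way by its own ball if and only if it is polyhedral. For compact sets, even the isomorphic conclusion fails: every compact subset of $\ell_2$ embeds isometrically into a renorming of $c_0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linearization of isometries}

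All Banach spaces below are real, and $B_X$ is the closed unit ball of $X$. An \textit{isometric copy} of a metric space is its image under a distance-preserving map. Such maps are not assumed to be linear unless we say so.

By the Mazur--Ulam theorem, a distance-preserving bijection between Banach spaces is affine. Without surjectivity this is false, as the map $t \mapsto (t, \sin t)$ from $\R$ to $\ell_\infty^2$ shows. Building on work of Figiel \cite{Figiel}, Godefroy and Kalton \cite{GK} proved that a linear embedding can nevertheless be recovered.

\begin{theorem}[Godefroy--Kalton 2003]\label{thm:GK}
If a Banach space $Y$ contains an isometric copy of a separable Banach space $X$, then $Y$ has a subspace linearly isometric to $X$.
\end{theorem}

\subsection{Representing subsets}

The proof of Theorem \ref{thm:GK} uses the behaviour of the embedding at infinity. Dutrieux and Lancien \cite{DL} investigated whether a bounded part of $X$ is enough.

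\begin{definition}
A metric space $M$ \textit{forces} a Banach space $W$ if every Banach space containing an isometric copy of $M$ has a subspace linearly isometric to $W$. Following \cite{DL}, a subset of a separable Banach space $X$ is \textit{(isometrically) representing} if it forces $X$.
\end{definition}

\noindent They constructed a compact metric space that forces all separable Banach spaces, and they raised the following question.

\begin{question}[Dutrieux--Lancien 2008]\label{q:DL}
Let $X$ be a separable Banach space. Is $B_X$ representing? Does $X$ have a compact representing subset?
\end{question}

\noindent By dilation, a space containing an isometric copy of $B_X$ contains isometric copies of all bounded subsets of $X$. So a negative answer to the first part is also a negative answer to the second.

It is proved in \cite{DL} that the ball is representing when $X$ is $c_0$, $\ell_1$, or a finite-dimensional \textit{polyhedral} space, that is, one whose ball is a polytope. There are also positive results under assumptions on the target $Y$. If $Y$ is strictly convex, isometries from convex sets into $Y$ are affine, and Zhou--Zhang--Liu \cite{ZZL} obtained a linear embedding under a weaker convexity assumption. To our knowledge, no counterexample was known, and the case of the Euclidean plane was open.

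\subsection{Ages and isometric rigidity}

Let $f \colon B_X \to Y$ be an isometry with $f(0)=0$. The maps $x \mapsto nf(x/n)$ induce an isometry from $X$ into an ultrapower of $Y$, so $X$ is finitely representable in $Y$ by Theorem \ref{thm:GK}. A counterexample with $X$ finite-dimensional must therefore contain almost isometric linear copies of $X$, but no exact one. In the language of Fra\"iss\'e theory, its \textit{age}, the class of its finite-dimensional subspaces, is not closed.

De Rancourt and Fakhoury \cite{dRF} recently showed that certain Orlicz sequence spaces have a non-closed age. Developing a method of Randrianantoanina \cite{Beata}, they differentiate the functions $t \mapsto \|x+ty\|$ to obtain information on the supports of the vectors of an isometric copy. A strict inequality for the Orlicz function then excludes an exact copy of $\ell_p^2$, although almost isometric ones exist.

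Our argument, set in Lipschitz-free spaces, loosely resembles this scheme of \cite{dRF}. Jumps of the first derivative force equality between two seminorms on any exact copy, and a strict inequality then confines the supports of its vectors to metric segments.

\subsection{Results}

In finite dimension, the positive result of \cite{DL} turns out to be optimal.

\begin{theorem}\label{thm:Finite}
The unit ball of a finite-dimensional Banach space $X$ is representing if and only if $X$ is polyhedral.
\end{theorem}

This is a special case of a criterion that covers both parts of Question \ref{q:DL}, for all separable spaces. By a \textit{disk} we mean a closed, bounded, convex and symmetric set different from $\{0\}$. Every compact subset of a nonzero Banach space lies in a compact disk.

\begin{definition}\label{def:Flat}
Let $C$ be a disk in a Banach space $X$.
\begin{itemize}
\item Given $A \subseteq C$, a functional $\varphi \in B_{X^*}$ is \textit{flat along $A$} if there is a sequence $(p_i)$ in $C$ such that, for every $a \in A$ and both choices of sign,
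\begin{equation}\label{eq:Flat}
\lim_{i \to \infty} \bigl(\|p_i \pm a\| - \|p_i\|\bigr) = \pm\varphi(a).
\end{equation}
\item A subspace $V \subseteq X$ is \textit{flatly normed from $C$} if there is $A \subseteq C$ such that $V \subseteq \overline{\Span}\, A$ and
\[
\|v\| = \sup\{\varphi(v) \mid \varphi \text{ is flat along } A\} \qquad \text{for every } v \in V.
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:Main}
Let $X$ and $W$ be separable Banach spaces with $\dim W \geqslant 2$, and let $C$ be a disk in $X$. Then $C$ forces $W$ if and only if $W$ is linearly isometric to a subspace of $X$ that is flatly normed from $C$.
\end{theorem}

\noindent When $C$ does not force $W$, our proof shows this with an arbitrarily small renorming of the Lipschitz-free space over $C$.

Recall that $X$ is \textit{uniformly rotund in every direction} (URED) if there are no $a \neq 0$ and $(p_i)$ in $X$ such that $\|p_i\|$, $\|p_i+a\|$ and $\|p_i-a\|$ all tend to $1$. Uniformly convex spaces are URED. Moreover, every separable space has URED norms arbitrarily close to its own, namely $(\|x\|^2+\|Tx\|_2^2)^{1/2}$ where $T \colon X \to \ell_2$ is injective and has small norm.

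\begin{corollary}\label{cor:URED}
Let $X$ be a separable URED space of dimension at least two. There is a separable Banach space $Y$ that contains an isometric copy of every bounded subset of $X$, but has no subspace linearly isometric to $X$ and no smooth two-dimensional subspace.
\end{corollary}

\noindent In particular, both parts of Question \ref{q:DL} have a negative answer for $\ell_p^2$, $\ell_p$ and $L_p([0,1])$ when $1<p<\infty$. The two parts need not have the same answer.

\begin{corollary}\label{cor:L1}
The unit ball of $L_1([0,1])$ is representing, but no compact subset of $L_1([0,1])$ is.
\end{corollary}

Our last result shows that compact subsets may fail to force even an isomorphic copy. It should be compared with Aharoni's theorem \cite{Aharoni}, by which all separable metric spaces admit bi-Lipschitz embeddings into $c_0$.

\begin{theorem}\label{thm:Compact}
Let $X$ be a Banach space whose norm is Fr\'echet differentiable away from $0$, and let $K \subseteq X$ be compact. There is a norm $N$ on $c_0$ with $\frac13\|\cdot\|_\infty \leqslant N \leqslant 2\|\cdot\|_\infty$ such that $(c_0,N)$ contains an isometric copy of $K$.
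\end{theorem}

\begin{corollary}\label{cor:Compact}
Let $X$ be $\ell_p$ or $L_p([0,1])$, where $1<p<\infty$. There is a Banach space that contains an isometric copy of every compact subset of $X$ and has no infinite-dimensional reflexive subspace.
\end{corollary}

\noindent We do not know whether an isometric copy of the whole ball $B_X$ always yields a subspace \textit{isomorphic} to $X$.

Section \ref{sec:2} contains the renorming, and Section \ref{sec:3} the study of supports. They are combined in Section \ref{sec:4} to prove Theorem \ref{thm:Main}, from which we deduce Theorem \ref{thm:Finite} and Corollaries \ref{cor:URED} and \ref{cor:L1}. Section \ref{sec:5}, which is independent of the others, deals with Theorem \ref{thm:Compact} and Corollary \ref{cor:Compact}.

\section{Norm preservation results}\label{sec:2}

Suppose that a seminorm $\sigma$ is dominated by a norm. We construct a third norm between the two, for which copies of a prescribed space can only occur where the two agree. The use of a series of absolute values of functionals is reminiscent of Read's renorming of $c_0$ \cite{Read}.

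\begin{proposition}\label{prop:Renorming}
Let $Z$ and $W$ be separable Banach spaces with $\dim W \geqslant 2$. Let $\sigma \leqslant \|\cdot\|$ be a seminorm on $Z$, and let $0<\varepsilon<1$. There is a norm $N$ on $Z$ with
\begin{equation}\label{eq:Between}
(1-\varepsilon)\|\cdot\| + \varepsilon\sigma \leqslant N \leqslant \|\cdot\|
\end{equation}
and the following property. If a subspace $E$ of $(Z,N)$ is linearly isometric to $W$, or is two-dimensional and smooth, then $\sigma = N = \|\cdot\|$ on $E$.
\end{proposition}

We need two elementary notions. Let $L_1,\dots,L_4$ be distinct lines through the origin in a plane $P$. There are $\alpha,\beta \in P^*$, unique up to a common factor, with
\[
L_1 = \ker\alpha, \qquad L_2 = \ker\beta, \qquad L_3 = \ker(\alpha+\beta).
\]
The \textit{cross-ratio} of $(L_1,\dots,L_4)$ is the unique $\tau$ with $L_4 = \ker(\alpha+\tau\beta)$. It is preserved by linear isomorphisms.

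A \textit{corner} of a normed plane is a line through the origin at whose nonzero points the norm is not differentiable. A convex function of one variable is differentiable outside a countable set, so a normed plane has at most countably many corners.

\smallskip

Fix a countable dense subset of $W$, and let $\mathcal{P}$ be the family of planes spanned by two of its elements. This family is countable and its union is dense in $W$. We can thus fix $\tau \in (0,1)$ such that
\begin{equation}\tag{$\ast$}\label{eq:Tau}
\text{no plane of $\mathcal{P}$ has four corners with cross-ratio $\tau$.}
\end{equation}
Let $D$ be a countable weak$^*$ dense subset of $B_{Z^*}$. Let $(\nu_j)_{j \geqslant 1}$ enumerate the seminorms
\begin{equation}\label{eq:Nu}
(1-\eta)|\psi| + \frac{\eta}{6}\bigl(|\alpha| + |\beta| + |\alpha+\beta| + |\alpha+\tau\beta|\bigr),
\end{equation}
where $\psi,\alpha,\beta \in D$ and $\eta \in (0,1)$ is rational. Define
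\[
N = (1-\varepsilon)\|\cdot\| + \varepsilon\sum_{j=1}^\infty 2^{-j}\max(\sigma,\nu_j).
\]
Each $\nu_j$ is at most $\|\cdot\|$, so \eqref{eq:Between} holds.

\begin{lemma}\label{lem:Corners}
Let $P \subseteq Z$ be a two-dimensional subspace on which $\sigma$ and $\|\cdot\|$ do not coincide. Then $(P,N)$ has four corners with cross-ratio $\tau$.
\end{lemma}

\begin{proof}
Pick $x \in P$ with $\sigma(x) < \|x\|$. There are $\psi \in D$ and a rational $\eta \in (0,1)$ with $(1-\eta)\psi(x) > \sigma(x)$. Choose $y \in P \setminus \R x$ so small that $(1-\eta)\psi > \sigma$ on the segment
\[
I = \{x+ty \mid -2<t<2\}.
\]
Define $\alpha_0,\beta_0 \in P^*$ by $\alpha_0(sx+ty) = ct$ and $\beta_0(sx+ty) = c(t-s)$, where $c>0$ is small enough for both to have norm at most $1$ with respect to $\|\cdot\|$. On $I$, the functionals $\alpha_0$, $\beta_0$, $\alpha_0+\beta_0$ and $\alpha_0+\tau\beta_0$ change sign at the four distinct values
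\[
t = 0, \qquad t = 1, \qquad t = \frac12, \qquad t = \frac{\tau}{1+\tau}.
\]
By the Hahn--Banach theorem, the restrictions to $P$ of the elements of $D$ are dense in $B_{P^*}$. Hence there are $\alpha,\beta \in D$ such that $\alpha$, $\beta$, $\alpha+\beta$ and $\alpha+\tau\beta$ also change sign at four distinct points of $I$. The four lines spanned by these points have cross-ratio $\tau$.

Let $\nu_j$ be the seminorm \eqref{eq:Nu} given by these choices. Then $\max(\sigma,\nu_j) = \nu_j$ on $I$. If $\gamma$ is any of our four functionals, it follows that $N - \varepsilon 2^{-j}\frac{\eta}{6}|\gamma|$ is convex on $I$. So the derivative of $t \mapsto N(x+ty)$ jumps where $\gamma$ changes sign, and the four lines are corners.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Renorming}]
A smooth plane has no corners, so $\sigma = \|\cdot\|$ on it by Lemma \ref{lem:Corners}. Now let $U \colon W \to (Z,N)$ be a linear isometric embedding. By \eqref{eq:Tau} and Lemma \ref{lem:Corners}, we have $\sigma = \|\cdot\|$ on $U(P)$ for every $P \in \mathcal{P}$, hence on $U(W)$ by density. In both cases $N$ agrees with them by \eqref{eq:Between}.
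\end{proof}

\section{Support localization results}\label{sec:3}

In this section, $(M,d)$ is a bounded, complete and separable metric space with at least two points, one of which is a base point $0$.

The \textit{Lipschitz-free space} $\F(M)$ is the closed span of the evaluations $\delta(z)$, $z \in M$, in the dual of the space of Lipschitz functions vanishing at $0$; see \cite{GK}. It is separable, its dual is that space of Lipschitz functions, and $\delta \colon M \to \F(M)$ is an isometry. For any Lipschitz function $g$ and any $\mu \in \F(M)$, we write $\langle g,\mu\rangle$ for $\langle g-g(0),\mu\rangle$. If $g_i \to g$ pointwise with bounded Lipschitz constants, then $\langle g_i,\mu\rangle \to \langle g,\mu\rangle$.

For $S \subseteq M$, let
\[
\F_M(S) = \overline{\Span}\{\delta(x)-\delta(y) \mid x,y \in S\}.
\]
By the Hahn--Banach theorem, $\mu \in \F_M(S)$ if and only if $\langle g,\mu\rangle = 0$ for every Lipschitz function $g$ that vanishes on $S$. We will use the intersection theorem from \cite{AP}.

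\begin{theorem}[Aliaga--Perneck\'a 2020]\label{thm:AP}
If $(S_i)$ is a family of closed subsets of a bounded complete metric space $M$, all containing the base point, then $\bigcap_i \F_M(S_i) = \F_M\bigl(\bigcap_i S_i\bigr)$.
\end{theorem}

The assumption on the base point can be removed. Indeed, let $M^+ = M \cup \{*\}$, where $*$ is a new base point at distance $\operatorname{diam} M$ from every point of $M$. Then $\F(M)$ is identified with the kernel of the indicator function of $M$ in $\F(M^+)$, and $\F_M(S)$ is the intersection of this kernel with $\F_{M^+}(S \cup \{*\})$. It remains to apply the theorem in $M^+$.

Consequently, for every $\mu \in \F(M)$ there is a smallest closed set $S$ with $\mu \in \F_M(S)$. We denote it by $\supp(\mu)$.

\begin{fact}\label{fact:Generic}
Let $E$ be a closed subspace of $\F(M)$, and let $S$ be the closure of $\bigcup_{\mu \in E}\supp(\mu)$. Then $\{\mu \in E \mid \supp(\mu) = S\}$ is dense in $E$.
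\end{fact}

\begin{proof}
Fix a countable base of $M$. For each basic open set $O$ meeting $S$, the closed subspace $E \cap \F_M(M \setminus O)$ of $E$ is proper. By Baire's theorem, the vectors lying in none of these subspaces are dense in $E$. The support of such a vector meets every such $O$, so it equals $S$.
\end{proof}

For distinct $p,q \in M$, set
\[
s_{pq}(z) = d(p,z)+d(z,q), \qquad k_{pq}(z) = d(p,q)\,\frac{d(z,q)}{s_{pq}(z)}.
\]
Up to an additive constant, $k_{pq}$ is a function introduced by Ivakhno--Kadets--Werner \cite{IKW}. It satisfies
\begin{equation}\label{eq:Peak}
|k_{pq}(x)-k_{pq}(y)| \leqslant \frac{d(p,q)}{\max(s_{pq}(x),s_{pq}(y))}\,d(x,y).
\end{equation}
To see this, write $u = d(\cdot,q)$ and $v = d(\cdot,p)$. Then
\[
k_{pq}(x)-k_{pq}(y) = d(p,q)\,\frac{(u(x)-u(y))\,v(y) + u(y)\,(v(y)-v(x))}{s_{pq}(x)\,s_{pq}(y)}.
\]
The numerator is at most $d(x,y)s_{pq}(y)$ in absolute value, and the roles of $x$ and $y$ can be exchanged.

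In particular, $k_{pq}$ is $1$-Lipschitz, and $k_{pq}(p)-k_{pq}(q) = d(p,q)$. Since $k_{pq}+k_{qp}$ is constant, the formula
\begin{equation}\label{eq:Sigma}
\sigma(\mu) = \sup_{p \neq q}\,\langle k_{pq},\mu\rangle
\end{equation}
defines a seminorm on $\F(M)$. We have
\begin{equation}\label{eq:SigmaIso}
\sigma \leqslant \|\cdot\| \qquad\text{and}\qquad \sigma(\delta(p)-\delta(q)) = d(p,q) \quad \text{for all } p,q \in M.
\end{equation}

It is known that a vector normed by a single $k_{pq}$ is supported on the metric segment between $p$ and $q$; see \cite{APPP}. We need a version of this for limits of such functions.

\begin{lemma}\label{lem:Contact}
Let $\mu \in \F(M)$ satisfy $\sigma(\mu) = \|\mu\| > 0$. There are sequences $(p_i)$ and $(q_i)$ in $M$ such that:
\begin{enumerate}
\item $d(p_i,z)+d(z,q_i)-d(p_i,q_i) \to 0$ for every $z \in \supp(\mu)$;
\item the functions $d(\cdot,q_i)$ converge pointwise to a function $u$ with $\langle u,\mu\rangle = \|\mu\|$.
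\end{enumerate}
\end{lemma}

\begin{proof}
Choose $p_i \neq q_i$ with $\langle k_{p_iq_i},\mu\rangle \to \|\mu\|$. As $M$ is bounded and separable, we may pass to a subsequence along which $d(p_i,q_i) \to r$, and along which $d(\cdot,q_i) \to u$ and $s_{p_iq_i} \to s$ pointwise. Note that $s \geqslant r$. If $r$ were $0$, the functions $k_{p_iq_i}$ would tend to $0$ uniformly, giving $\|\mu\| = 0$. So $r>0$.

The functions $k_{p_iq_i}$ therefore converge pointwise to $k = ru/s$, and $\langle k,\mu\rangle = \|\mu\|$. By \eqref{eq:Peak},
\begin{equation}\label{eq:PeakLimit}
|k(x)-k(y)| \leqslant \frac{r}{\max(s(x),s(y))}\,d(x,y).
\end{equation}
Fix $t>0$, let $S_t = \{s \leqslant r+t\}$, and let $h$ be a Lipschitz function vanishing on $S_t$. We claim that $k+\lambda h$ is $1$-Lipschitz whenever $|\lambda|\Lip(h) \leqslant t/(r+t)$. On a pair of points of $S_t$, it has the same increment as $k$. On any other pair $x,y$, the increment of $k$ is at most $\frac{r}{r+t}d(x,y)$ by \eqref{eq:PeakLimit}, which proves the claim.

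It follows that $\|\mu\| + \lambda\langle h,\mu\rangle \leqslant \|\mu\|$ for all small $\lambda$ of either sign, so $\langle h,\mu\rangle = 0$. Hence $\supp(\mu) \subseteq S_t$. Since $t$ was arbitrary, $s = r$ on $\supp(\mu)$, which is (1). It also gives $k = u$ on $\supp(\mu)$, whence (2).
\end{proof}

\section{Spaces forced by a disk}\label{sec:4}

We fix a disk $C$ in a separable Banach space $X$, with base point $0$, and we let $\sigma$ be the seminorm \eqref{eq:Sigma} on $\F(C)$. Let $b \colon \F(C) \to X$ be the linear map of norm at most $1$ such that $b(\delta(z)) = z$. It satisfies $\varphi(b\mu) = \langle\varphi,\mu\rangle$ for every $\varphi \in X^*$.

\begin{proposition}\label{prop:Necessary}
Let $E$ be a nonzero closed subspace of $\F(C)$ on which $\sigma = \|\cdot\|$. Then $b$ is isometric on $E$, and $b(E)$ is flatly normed from $C$.
\end{proposition}

\begin{proof}
Let $S$ be as in Fact \ref{fact:Generic}. Fix $z_0 \in S$ and put $A = \frac12(S-z_0) \subseteq C$. Since $E \subseteq \F_C(S)$, we have $b(E) \subseteq \overline{\Span}\,A$. By Fact \ref{fact:Generic}, both conclusions will follow if, for each $\mu \in E$ with $\supp(\mu) = S$, we find a functional $\varphi$ that is flat along $A$ and satisfies $\varphi(b\mu) = \|\mu\|$.

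Given such a $\mu$, let $p_i$, $q_i$ and $u$ be given by Lemma \ref{lem:Contact}. Choose $\varphi_i \in B_{X^*}$ with $\varphi_i(p_i-q_i) = \|p_i-q_i\|$. Passing to a subsequence, we may assume that $\varphi_i$ converges weak$^*$ to some $\varphi \in B_{X^*}$. For $z \in S$, the numbers
\begin{equation}\label{eq:Gaps}
\|p_i-z\|-\varphi_i(p_i-z) \qquad\text{and}\qquad \|z-q_i\|-\varphi_i(z-q_i)
\end{equation}
are nonnegative, and their sum tends to $0$ by Lemma \ref{lem:Contact}(1). So both tend to $0$. The second one gives $u(z)-u(z_0) = \varphi(z-z_0)$ on $S$. Thus $u-\varphi$ is constant on $S$, and
\[
\varphi(b\mu) = \langle u,\mu\rangle = \|\mu\|.
\]

It remains to check flatness. Let $w_i = p_i-q_i$ and $z \in S$. We have
\[
w_i+(z-z_0) = (p_i-z_0)+(z-q_i), \qquad w_i-(z-z_0) = (p_i-z)+(z_0-q_i).
\]
Since the numbers \eqref{eq:Gaps} tend to $0$, the triangle inequality yields
\[
\|w_i \pm (z-z_0)\| = \varphi_i\bigl(w_i \pm (z-z_0)\bigr) + o(1) = \|w_i\| \pm \varphi(z-z_0) + o(1).
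\]
So the sequence $(w_i/2)$, which lies in $C$, shows that $\varphi$ is flat along $A$.
\end{proof}

We now turn to the converse.

\begin{fact}\label{fact:Convex}
Fix $\varphi \in B_{X^*}$ and a sequence $(p_i)$ in $X$. The set of all $a \in X$ satisfying \eqref{eq:Flat} is closed, convex and symmetric, and it contains $0$.
\end{fact}

\begin{proof}
The function $\Phi(a) = \limsup_i(\|p_i+a\|-\|p_i\|) - \varphi(a)$ is convex and Lipschitz. Since $\|p_i+a\|+\|p_i-a\| \geqslant 2\|p_i\|$, condition \eqref{eq:Flat} is equivalent to $\max(\Phi(a),\Phi(-a)) \leqslant 0$.
\end{proof}

\begin{proposition}\label{prop:Sufficient}
The disk $C$ forces every closed subspace $V \subseteq X$ that is flatly normed from $C$.
\end{proposition}

The proof follows the pattern of \cite{GK} and \cite{DL}. Step 1 is a local form of Figiel's argument, and Step 2 is the averaging argument of Godefroy and Kalton.

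We may assume that $V \neq \{0\}$. Let $A$ be as in Definition \ref{def:Flat}, and let $f \colon C \to Y$ be an isometry into a Banach space, with $f(0) = 0$. Choose a finite or infinite linearly independent sequence $(a_n)_{n \in J}$ in $A$, indexed from $1$, whose span is dense in $\overline{\Span}\,A$. Put $v_n = 2^{-n}a_n$, and for $t \in [0,1]^J$ let
\[
z(t) = \sum_{n \in J} t_nv_n.
\]
The set $Q$ of all the $z(t)$ lies in the closed convex hull of $A \cup \{0\}$, hence in $C$.

\begin{step1}
If $\varphi$ is flat along $A$, there is $y^* \in B_{Y^*}$ such that $y^* \circ f = \varphi$ on $Q$.
\end{step1}

\begin{proof}
Let $(p_i)$ be a sequence in $C$ satisfying \eqref{eq:Flat} on $A$. By Fact \ref{fact:Convex}, it satisfies \eqref{eq:Flat} on $Q$. Choose $y_i^* \in B_{Y^*}$ with $y_i^*(f(p_i)-f(-p_i)) = 2\|p_i\|$. As $\|f(\pm p_i)\| = \|p_i\|$, we get $y_i^*(f(\pm p_i)) = \pm\|p_i\|$. The function $y_i^* \circ f$ is $1$-Lipschitz, so for $z \in Q$,
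\[
\|p_i\|-\|p_i-z\| \leqslant y_i^*(f(z)) \leqslant \|p_i+z\|-\|p_i\|.
\]
Both bounds tend to $\varphi(z)$. Any weak$^*$ cluster point of $(y_i^*)$ is as required.
\end{proof}

Define a linear map $R$ on the span of the $v_n$ by
\[
Rv_n = \int_{[0,1]^J}\Bigl[f\bigl(z(t)+(1-t_n)v_n\bigr)-f\bigl(z(t)-t_nv_n\bigr)\Bigr]\,dt,
\]
where $dt$ is the product of Lebesgue measures. The integrand is continuous and only involves values of $f$ on $Q$.

\begin{step2}
The map $R$ has norm at most $1$.
\end{step2}

\begin{proof}
Let $x = \sum_{n \leqslant m}c_nv_n$ and $y^* \in B_{Y^*}$. Fix the coordinates $t_n$ for $n>m$, and consider the Lipschitz function $G(t_1,\dots,t_m) = y^*(f(z(t)))$. By the fundamental theorem of calculus and Fubini's theorem,
\[
\sum_{n \leqslant m}c_n\int_{[0,1]^m}\bigl(G|_{t_n=1}-G|_{t_n=0}\bigr) = \int_{[0,1]^m}\sum_{n \leqslant m}c_n\,\partial_nG.
\]
By Rademacher's theorem, the last integrand is almost everywhere a derivative of $y^* \circ f$ in the direction $x$, so it is at most $\|x\|$. Integrating over the remaining coordinates gives $y^*(Rx) \leqslant \|x\|$.
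\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Sufficient}]
By Step 2, $R$ extends to an operator of norm at most $1$ from $\overline{\Span}\,A$ to $Y$. Let $\varphi$ be flat along $A$, and let $y^*$ be given by Step 1. Then $y^*(Rv_n) = \varphi(v_n)$ for all $n$, so $y^* \circ R = \varphi$ on $\overline{\Span}\,A$. Hence $\varphi(v) \leqslant \|Rv\| \leqslant \|v\|$ for every $v \in V$. Taking the supremum over $\varphi$ shows that $R$ is isometric on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
One implication is Proposition \ref{prop:Sufficient}. For the other, suppose that $C$ forces $W$. Let $N$ be the norm given by Proposition \ref{prop:Renorming} for $Z = \F(C)$, the seminorm $\sigma$, the space $W$ and any $\varepsilon \in (0,1)$. Put $Y = (\F(C),N)$. By \eqref{eq:Between} and \eqref{eq:SigmaIso}, $Y$ is a separable Banach space and $\delta \colon C \to Y$ is an isometry.

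So $Y$ has a subspace $E$ linearly isometric to $W$. By Proposition \ref{prop:Renorming}, $\sigma = N = \|\cdot\|$ on $E$. By Proposition \ref{prop:Necessary}, $b(E)$ is linearly isometric to $W$ and flatly normed from $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Finite}]
The case $\dim X \leqslant 1$ is trivial. Otherwise, Theorem \ref{thm:Main} says that $B_X$ is representing if and only if $X$ itself is flatly normed from $B_X$.

Suppose that $X$ is polyhedral, and pick a point in the relative interior of each facet of $B_X$. For some $\rho \in (0,1)$, the norm agrees with the functional defining the facet on the ball of radius $\rho$ around each of these finitely many points. So $A = \rho B_X$ satisfies Definition \ref{def:Flat}. This recovers the result of \cite{DL}.

Conversely, suppose that $X$ is flatly normed from $B_X$, with associated set $A$. As $A$ spans $X$, its symmetric convex hull contains $\rho B_X$ for some $\rho>0$. Let $\varphi$ be flat along $A$. By Fact \ref{fact:Convex} and compactness, there is $p_\varphi \in B_X$ with
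\[
\|p_\varphi+a\| = \|p_\varphi\|+\varphi(a) \qquad \text{for every } a \in \rho B_X.
\]
The norm thus has derivative $\varphi$ on the open ball of radius $\rho$ around $p_\varphi$. For distinct functionals these balls are disjoint. Their centres lie in $B_X$, so only finitely many functionals are flat along $A$. The norm is their maximum, and $X$ is polyhedral.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:URED}]
We first show that no subspace of dimension at least two is flatly normed from $B_X$. Otherwise, \eqref{eq:Flat} holds for some $\varphi$, some sequence $(p_i)$ in $B_X$ and two linearly independent vectors. By Fact \ref{fact:Convex}, it then holds for some $a \neq 0$ with $\varphi(a) = 0$. Along a subsequence, $\|p_i\|$, $\|p_i+a\|$ and $\|p_i-a\|$ have a common limit $c$. We have $c>0$, because $2\|a\| \leqslant \|p_i+a\|+\|p_i-a\|$. Dividing by $c$ contradicts the assumption that $X$ is URED.

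Now let $Y$ be the space built in the proof of Theorem \ref{thm:Main} for $C = B_X$ and $W = X$. It contains an isometric copy of $B_X$, hence of every bounded subset of $X$. If $E \subseteq Y$ were linearly isometric to $X$, or two-dimensional and smooth, then by Propositions \ref{prop:Renorming} and \ref{prop:Necessary}, $b(E)$ would be a subspace of the kind just excluded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L1}]
If $|p| = 1$ and $|a| \leqslant 1$ almost everywhere, then $\|p \pm a\|_1 = 1 \pm \int pa$. The functionals given by such functions $p$ are therefore flat along the unit ball of $L_\infty$, and they norm $L_1$. So $B_{L_1}$ is representing by Theorem \ref{thm:Main}.

Suppose now that a compact disk $C \subseteq L_1$ forces $L_1$. Then some $V \subseteq L_1$ linearly isometric to $L_1$ is flatly normed from $C$, with an associated set $A$ that we may take countable. Let $\Omega$ be the union of the supports of the elements of $A$. All elements of $V$ vanish outside $\Omega$.

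If $\varphi$ is flat along $A$, compactness gives $p \in C$ with $\|p \pm a\|_1 = \|p\|_1 \pm \varphi(a)$ for $a \in A$. Since $|p+a|+|p-a| = 2\max(|p|,|a|)$, this implies that $|a| \leqslant |p|$ almost everywhere and that $\varphi(a) = \int\sgn(p)\,a$. The latter formula extends to $V$.

The space $V$ contains a normalized weakly null sequence $(w_n)$. By the above, there are $p_n \in C$ with $\int\sgn(p_n)\,w_n \geqslant 1/2$ and $|p_n| \geqslant |a|$ for all $a \in A$. Passing to a subsequence, we may assume that $p_n \to p$ almost everywhere. Then $p \neq 0$ almost everywhere on $\Omega$, so $\sgn(p_n) \to \sgn(p)$ almost everywhere on $\Omega$. The sequence $(w_n)$ is uniformly integrable by the Dunford--Pettis theorem. Hence
\[
\int\sgn(p_n)\,w_n = \int_\Omega\bigl(\sgn(p_n)-\sgn(p)\bigr)w_n + \int\sgn(p)\,w_n \longrightarrow 0,
\]
a contradiction.
\end{proof}

\section{Compact sets in renormings of \texorpdfstring{$c_0$}{c0}}\label{sec:5}

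At each fixed scale, the distances in $K$ are attained by a norm-compact family of Lipschitz functions. We expand these functions as in the proof of Grothendieck's description of compact sets as subsets of closed convex hulls of null sequences.

\begin{proof}[Proof of Theorem \ref{thm:Compact}]
We may assume that $K$ has at least two points and, after a dilation, that $\operatorname{diam}K \leqslant 1$. For distinct $p,q \in K$, let $\varphi_{pq}$ be the derivative of the norm at $p-q$. Thus $\|\varphi_{pq}\| = 1$ and $\varphi_{pq}(p-q) = \|p-q\|$. A Fr\'echet differentiable norm is of class $\mathcal{C}^1$, so $(p,q) \mapsto \varphi_{pq}$ is norm-continuous.

Fix a smooth function $\theta \colon \R \to [-2,2]$ such that $\theta(t) = t$ on $[-1,1]$, $|\theta'| \leqslant 1$, and $\theta''$ is bounded. For $n \geqslant 0$, consider the compact set
\[
\Delta_n = \{(p,q) \in K^2 \mid 2^{-n-1} \leqslant \|p-q\| \leqslant 2^{-n}\}.
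\]
For $(p,q) \in \Delta_n$, put
\[
g_{npq}(z) = 2^{-n}\,\theta\bigl(2^n\varphi_{pq}(z-q)\bigr).
\]
This function is $1$-Lipschitz, and $g_{npq}(p)-g_{npq}(q) = \|p-q\|$.

Equip the Lipschitz functions on $K$ with the norm $\|g\|_n = \max(\Lip(g),\,2^n\sup_K|g|)$, so that $\|g_{npq}\|_n \leqslant 2$. Both $g_{npq}(z)$ and its derivative $\theta'(2^n\varphi_{pq}(z-q))\,\varphi_{pq}$ depend continuously on $(p,q) \in \Delta_n$, uniformly for $z$ in the convex hull of $K$. It follows that $G_n = \{g_{npq} \mid (p,q) \in \Delta_n\}$ is compact for $\|\cdot\|_n$.

For $m \geqslant 0$, choose a finite $4^{-m}$-net $G_{n,m} \subseteq G_n$. Let $H_n$ consist of the elements of $G_{n,0}$ and of all functions
\[
2^m(g-g'), \qquad m \geqslant 1,\quad g \in G_{n,m},\quad g' \in G_{n,m-1},\quad \|g-g'\|_n \leqslant 5 \cdot 4^{-m}.
\]
All elements of $H_n$ have $\|\cdot\|_n$-norm at most $3$, and for each $t>0$ only finitely many have norm greater than $t$. Approximating $g \in G_n$ in each net and telescoping, we obtain
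\begin{equation}\label{eq:Series}
g = \sum_{m=0}^\infty 2^{-m}h^{(m)} \qquad \text{with } h^{(m)} \in H_n.
\end{equation}

List $\bigcup_n H_n$ without repetitions as $(h_j)_{j \geqslant 1}$, adding zeros if this set is finite. Each $h_j$ is $3$-Lipschitz. Since $\sup_K|h| \leqslant 2^{-n}\|h\|_n$, we have $\sup_K|h_j| \to 0$. Hence $f(z) = (h_j(z))_j$ defines a $3$-Lipschitz map from $K$ to $c_0$.

For distinct $p,q \in K$, choose $n$ with $(p,q) \in \Delta_n$. By \eqref{eq:Series}, there is $\lambda_{pq} \in \ell_1 = c_0^*$ with $\|\lambda_{pq}\|_1 \leqslant 2$ and $\lambda_{pq} \circ f = g_{npq}$ on $K$. Define
\[
N(y) = \max\Bigl(\tfrac13\|y\|_\infty,\ \sup_{p \neq q}|\lambda_{pq}(y)|\Bigr).
\]
Then $\frac13\|\cdot\|_\infty \leqslant N \leqslant 2\|\cdot\|_\infty$, and $f$ is $1$-Lipschitz for $N$. Finally,
\[
N(f(p)-f(q)) \geqslant g_{npq}(p)-g_{npq}(q) = \|p-q\|,
\]
so $f$ is an isometry.
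\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Compact}]
The norm of $X$ is Fr\'echet differentiable away from $0$. Take the $c_0$-sum, over all compact sets $K \subseteq X$, of the spaces given by Theorem \ref{thm:Compact}. The constants in that theorem do not depend on $K$, so this sum is isomorphic to $c_0(\Gamma)$ for some set $\Gamma$. Every infinite-dimensional closed subspace of $c_0(\Gamma)$ contains an isomorphic copy of $c_0$, and is therefore not reflexive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aharoni}
I.~Aharoni, \textit{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. \textbf{19} (1974), 284--291.

\bibitem{AP}
R.~J.~Aliaga and E.~Perneck\'a, \textit{Supports and extreme points in Lipschitz-free spaces}, Rev. Mat. Iberoam. \textbf{36} (2020), 2073--2089.

\bibitem{APPP}
R.~J.~Aliaga, E.~Perneck\'a, C.~Petitjean and A.~Proch\'azka, \textit{Supports in Lipschitz-free spaces and applications to extremal structure}, J. Math. Anal. Appl. \textbf{489} (2020), 124128.

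\bibitem{DL}
Y.~Dutrieux and G.~Lancien, \textit{Isometric embeddings of compact spaces into Banach spaces}, J. Funct. Anal. \textbf{255} (2008), 494--501.

\bibitem{Figiel}
T.~Figiel, \textit{On nonlinear isometric embeddings of normed linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{16} (1968), 185--188.

\bibitem{GK}
G.~Godefroy and N.~J.~Kalton, \textit{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003), 121--141.

\bibitem{IKW}
Y.~Ivakhno, V.~Kadets and D.~Werner, \textit{The Daugavet property for spaces of Lipschitz functions}, Math. Scand. \textbf{101} (2007), 261--279.

\bibitem{dRF}
N.~de~Rancourt and M.~Fakhoury, \textit{Isometric rigidity and Fra\"iss\'e properties of Orlicz sequence spaces}, preprint, arXiv:2604.02080, 2026.

\bibitem{Beata}
B.~Randrianantoanina, \textit{Injective isometries in Orlicz spaces}, in: Function spaces (Edwardsville, IL, 1998), Contemp. Math. \textbf{232}, Amer. Math. Soc., 1999, 269--287.

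\bibitem{Read}
C.~J.~Read, \textit{Banach spaces with no proximinal subspaces of codimension 2}, Israel J. Math. \textbf{223} (2018), 493--504.

\bibitem{ZZL}
Y.~Zhou, Z.~Zhang and C.~Liu, \textit{On isometric representation subsets of Banach spaces}, Bull. Aust. Math. Soc. \textbf{93} (2016), 486--496.

\end{thebibliography}

\end{document}
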